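# Finite completely regular semigroups are finitely related, and the Brandt monoid is inherently non-finitely related

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dolinka proved that every finite band is finitely related. We extend this to all finite completely regular semigroups and their finite nilpotent extensions. We also prove that no finite semigroup whose variety contains the six-element Brandt monoid is finitely related. This gives an inherently non-finitely related semigroup, solving a problem of Mayr. Together, the two results show that a finite regular monoid is finitely related if and only if it is completely regular.

## 1. Introduction

A finite semigroup is *finitely related* if there is a finite set of relations on it such that the operations preserving these relations are exactly the operations induced by words.

### Previous results

The following finite semigroups are known to be finitely related:

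- groups, by Aichinger, Mayr and McKenzie [1];
- commutative semigroups and nilpotent semigroups, by Davey, Jackson, Pitkethly and Szabó [2];
- Clifford semigroups, semigroups with a single idempotent and 3-nilpotent monoids, by Mayr [7];
- regular bands, by Dolinka [3] and Mayr [7], and then all bands, by Dolinka [4].

Mayr [7] showed that the six-element Brandt monoid $B_2^1$ is not finitely related. Steindl [11], Glasson [5] and Sapir [9] later found both finitely related and non-finitely related families of nilpotent monoids.

Finite relatedness of algebras does not pass to subalgebras or quotients in general [2]. There are even ascending chains of semigroup varieties along which it alternately holds and fails [5]. A finite semigroup is *inherently non-finitely related* if it lies in no variety generated by a finitely related finite semigroup. Mayr [7] asked whether such a semigroup exists. Glasson [5] records the problem as open and proves that no nilpotent monoid is an example.

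### New results

A semigroup is *completely regular* if it is a union of groups.

**Theorem A.** *Let $S$ be a finite semigroup such that, for some $d\ge1$, every product of $d$ elements lies in a subgroup. Then $S$ is finitely related. In particular, every finite completely regular semigroup is finitely related.*

The main theorem of [4] is the case where $d=1$ and all subgroups are trivial. Theorem A also contains the results above on groups, Clifford semigroups, nilpotent semigroups and semigroups with one idempotent. It covers, for example, all finite completely simple semigroups, with or without an adjoined identity.

**Theorem B.** *If $S$ is a finite semigroup whose variety contains $B_2^1$, then $S$ is not finitely related. That is, $B_2^1$ is inherently non-finitely related.*

**Corollary C.** *In a finitely related finite monoid, every regular element lies in a subgroup. Hence a finite regular monoid is finitely related if and only if it is completely regular.*

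Several ideas come from earlier work. Section 3 adapts the well-quasi-order argument of [1] to minimal ideals. Lemma 7 adapts Dolinka's identification of the last two variables to appear [4]. The alternating left and right reductions in Section 4 are in the spirit of Polák's theory [8]. Section 5 encodes computations in powers of $B_2^1$, a technique used for another purpose in [10].

## 2. Preliminaries

Write $[n]=\{1,\dots,n\}$ and $\mathbb N=\{0,1,\dots\}$. The exponent $\omega$ denotes a positive integer for which all $\omega$-th powers in the finite semigroup at hand are idempotent.

We use Green's relations and the following standard facts about a finite semigroup $S$.

- The relation $\mathcal R$ is a left congruence, and $\mathcal J=\mathcal D$.
- (*Stability.*) If $ts\mathrel{\mathcal J}t$ then $ts\mathrel{\mathcal R}t$, and dually.
- An element $t$ lies in a subgroup if and only if $t^2\mathrel{\mathcal J}t$. Its $\mathcal H$-class is then a group.
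- If $e$ is an idempotent of the minimal ideal, then $eSe$ is a group whose order does not depend on $e$.
- Surjective homomorphisms map minimal ideals onto minimal ideals.

Let $F_n$ be the semigroup, under pointwise multiplication, of the operations $S^n\to S$ induced by nonempty words in $x_1,\dots,x_n$. We call these *word operations*.

An operation $f:S^n\to S$ is *$k$-local* if on every set of at most $k$ points it agrees with some word. It is an *almost-word* if it agrees with some word on each *diagonal*
$$\Delta_{pq}=\{a\in S^n:a_p=a_q\},\qquad p\ne q.$$
If $n>|S|^k$, any $k$ points lie in a common diagonal, so every $n$-ary almost-word is $k$-local.

The next lemma is well known; compare [2, Theorem 2.9].

**Lemma 1.** *For a finite semigroup $S$, the following are equivalent.*

1. *$S$ is finitely related.*
2. *For some $k$, every $k$-local operation is a word operation.*
3. *For some $n_0\geq 1$, every almost-word of arity greater than $n_0$ is a word operation.*

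*Proof.* An operation is $k$-local exactly when it preserves all subsemigroups of the direct powers of $S$ with at most $k$ factors. This gives (1)⇔(2). The remark above gives (2)⇒(3). For (3)⇒(2), take $k=|S|^{n_0}$ and use induction on arity, noting that identifying two variables preserves $k$-locality. ∎

## 3. Groups in the minimal ideal

**Lemma 2.** *For every finite semigroup $S$ there is $k$ with the following property. If $f:S^n\to S$ is $k$-local and $f=efe$ for an idempotent $e$ of the minimal ideal of $F_n$, then $f\in F_n$.*

*Proof.* Order $S$ linearly and each $S^n$ lexicographically. For an idempotent $e$ of the minimal ideal of $F_n$, let $G_e$ be the group $eF_ne$. For $a\in S^n$ put
$$\Phi_e(a)=\{g(a):g\in G_e,\ g(c)=e(c)\text{ for all }c<a\}.$$

For nonempty $D\subseteq S^n$, the restriction of $G_e$ to $D$ is a maximal subgroup of the minimal ideal of $F_n|_D$. Its order $\gamma(D)$ is therefore independent of $e$. With $\gamma(\varnothing)=1$, it follows that
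$$\nu(a):=|\Phi_e(a)|=\frac{\gamma(\{c:c\le a\})}{\gamma(\{c:c<a\})}$$
is also independent of $e$.

Call a surjection $\pi:[n]\to[m]$ *rigid* if $\min\pi^{-1}(1)<\dots<\min\pi^{-1}(m)$. If $c,c'\in S^m$ first differ at $i$, then $c\circ\pi$ and $c'\circ\pi$ first differ at $\min\pi^{-1}(i)$. So $c\mapsto c\circ\pi$ is strictly increasing.

Put $g^\pi(c)=g(c\circ\pi)$. The map $g\mapsto g^\pi$ is a homomorphism from $F_n$ onto $F_m$, so $e^\pi$ is an idempotent of the minimal ideal of $F_m$. Consequently
$$\Phi_e(a\circ\pi)\subseteq\Phi_{e^\pi}(a)\qquad(a\in S^m).\tag{1}$$

*Claim.* There is $m_0$ such that every tuple $b$ over $S$ has the form $a\circ\pi$, where $\pi$ is rigid, $a$ has length at most $m_0$, and $\nu(a)=\nu(b)$.

To prove this, mark in each tuple the first occurrence of each entry. Tuples thus become words over an alphabet of size $2|S|$. Divide all tuples into finitely many classes according to their set of entries and their value of $\nu$. By Higman's lemma [6], each class has finitely many minimal members in the subsequence order. Let $m_0$ bound their lengths.

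Given $b$, choose a minimal $a$ in its class with a subsequence embedding $\iota$ into $b$. The marks force $\iota$ to send first occurrences to first occurrences. Put $\pi(\iota(i))=i$. For $j$ outside the image of $\iota$, let $\pi(j)$ be the first position of $b_j$ in $a$. Then $b=a\circ\pi$ and $\min\pi^{-1}(i)=\iota(i)$. This proves the claim.

Set $k=|S|^{m_0}$, and suppose that $f=efe$ is $k$-local but not in $F_n$. Choose $g\in G_e$ agreeing with $f$ on the longest possible initial segment of $S^n$. Let $b$ be the first point where they differ, and write $b=a\circ\pi$ as in the claim. Then (1) is an equality.

The operation $f_1=fg^{-1}$ is $k$-local, satisfies $f_1=ef_1e$, and agrees with $e$ below $b$. Since $f_1^\pi$ involves at most $k$ values of $f_1$, it is a word operation. Thus $f_1^\pi\in G_{e^\pi}$, and it agrees with $e^\pi$ below $a$. Hence
$$f_1(b)=f_1^\pi(a)\in\Phi_{e^\pi}(a)=\Phi_e(b).$$
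So some $g_1\in G_e$ agrees with $f_1$ at all points up to and including $b$. Then $g_1g$ agrees with $f$ at these points, contradicting the choice of $g$. ∎

## 4. Proof of Theorem A

In this section $S$ and $d$ are as in Theorem A. Let $T$ be the set of products of $d$ elements. It is an ideal, and it is the union of the subgroups of $S$. "Large" means larger than a bound depending only on $S$ and $d$.

**Lemma 3.** *Let $t\in T$.*

(a) *For all $s\in S^1$ we have $ts\mathrel{\mathcal J}st$.*

(b) *If $t\le_{\mathcal J}s_i$ for all $i$, then $ts_1\cdots s_r\mathrel{\mathcal R}t\mathrel{\mathcal L}s_1\cdots s_rt$.*

*Proof.* (a) Since $ts\in T$, we have $ts\mathrel{\mathcal J}(ts)^2\le_{\mathcal J}st$. The reverse inequality is symmetric.

(b) If $t=psq$ with $p,q\in S^1$, then by (a)
$$t\mathrel{\mathcal J}t^2\le_{\mathcal J}tps\mathrel{\mathcal J}stp\le_{\mathcal J}st\le_{\mathcal J}t.$$
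So $t$, $st$ and $ts$ are $\mathcal J$-related. Stability gives the case $r=1$, and iteration gives the rest. ∎

Call an almost-word $f$ *full* if $f(a)\in T$ and $f(a)\le_{\mathcal J}a_i$ for all $a$ and $i$.

**Lemma 4.** *Let $f$ be an almost-word of large arity $n$.*

(a) *Either $f$ is a word operation or $f$ is full.*

(b) *If $f$ is full, then on each diagonal it agrees with a word containing all $n$ variables.*

(c) *If $f$ is full and there are words $u,v$ with $u(a)\mathrel{\mathcal R}f(a)\mathrel{\mathcal L}v(a)$ for all $a$, then $f$ is a word operation.*

*Proof.* (a) Suppose $f$ does not depend on $x_q$. Take a word agreeing with $f$ on some $\Delta_{pq}$ and replace $x_q$ by $x_p$. The resulting word induces $f$.

Now suppose $f$ depends on all variables. Given $a$, choose a set $Y$ of $\max(d,|S|)$ indices on which $a$ takes all its values. For each $i\in Y$ choose two points witnessing dependence on $x_i$. By locality, some word agrees with $f$ at all these points and at $a$. This word contains every $x_i$ with $i\in Y$. Hence $f(a)$ is a product of at least $d$ factors that include all entries of $a$.

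(b) Suppose $w$ agrees with $f$ on a diagonal. By Lemma 3, the values of $wx_1\cdots x_nw$ and $w$ at each point of this diagonal lie in the same group $\mathcal H$-class. So $(wx_1\cdots x_nw)^\omega w$ also agrees with $f$ there.

(c) Choose $z$ in the minimal ideal of $F_n$ and put $e=(uzv)^\omega$. The elements $u(a),v(a)$ lie in $T$ and are $\mathcal J$-below every $a_i$. Lemma 3 gives $u(a)\mathrel{\mathcal R}e(a)\mathrel{\mathcal L}v(a)$. Thus $e(a)\mathrel{\mathcal H}f(a)$ for all $a$, and $f=efe$. Apply Lemma 2. ∎

Consider the following property of $S$, and its left-right dual **(L)**.

> **(R)** For every full almost-word $f$ of large arity there is a word $u$ with $u(a)\mathrel{\mathcal R}f(a)$ for all $a$.

By Lemmas 1 and 4, properties (R) and (L) together imply that $S$ is finitely related. We give three sufficient conditions for (R).

Define
$$t\mathrel\rho t'\iff ts\mathrel{\mathcal R}t's\ \text{ for all }s\in S^1.$$
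This is a congruence contained in $\mathcal R$. Let $\lambda$ be its dual.

**Lemma 5.** *If $S/\rho$ is finitely related, then (R) holds.*

*Proof.* An almost-word $f$ of large arity is $2$-local, so it preserves $\rho$. It induces an almost-word on $S/\rho$, which by Lemma 1 is given by a word $u$. Then $u(a)\mathrel\rho f(a)$ for all $a$. ∎

Let $L_2^1$ be the two-element left zero semigroup with an identity adjoined.

**Lemma 6.** *If $S$ has no subsemigroup isomorphic to $L_2^1$, then (R) holds.*

*Proof.* We first show:

> $(*)$ Two products of at least $d$ factors are $\mathcal R$-related if they have the same first $d$ factors and the same set of factors.

Let $s,s'$ be such products. By Lemma 3, $s\mathrel{\mathcal R}ss'\mathrel{\mathcal L}s'$, so $s\mathrel{\mathcal J}s'$. Let $t$ be the product of the first $d$ factors, and put $e=t^\omega$. Since $et=t$, both $s$ and $s'$ lie in $eS$. Put
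$$g=(se)^\omega,\qquad g'=(s'e)^\omega,\qquad h=(g'g)^\omega.$$
These are idempotents of $eSe$. Lemma 3 gives $g\mathrel{\mathcal R}s$, $h\mathrel{\mathcal R}g'\mathrel{\mathcal R}s'$ and $h\mathrel{\mathcal L}g$. If $g\ne h$, then $\{e,g,h\}\cong L_2^1$. So $g=h$, which proves $(*)$.

Let $f$ be a full almost-word of large arity. Write $\operatorname{im}a$ for the set of entries of $a$. Call an index $i$ *relevant* if there are two points with the same image, differing only at $i$, whose $f$-values are not $\mathcal R$-related. Let $D$ be the set of relevant indices.

We have $|D|\le d$. Otherwise, witnesses for $d+1$ relevant indices lie in a common diagonal, on which $f$ agrees with a word containing all variables. By $(*)$, the corresponding $d+1$ variables all occur among the first $d$ letters of that word, which is impossible.

Next we show that
$$\operatorname{im}a=\operatorname{im}b\ \text{ and }\ a|_D=b|_D\quad\Longrightarrow\quad f(a)\mathrel{\mathcal R}f(b).\tag{2}$$
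Choose sets $Y_a,Y_b$ of $|\operatorname{im}a|$ indices on which $a$ and $b$, respectively, take all their values. Choose a set $Y$ of the same size disjoint from $D\cup Y_a\cup Y_b$. Now change $a$ one coordinate at a time. First make it take all values of $\operatorname{im}a$ on $Y$. Then make it equal to $b$ outside $Y$, and finally make it equal to $b$ on $Y$. The image never changes, and no coordinate in $D$ changes. This proves (2).

Choose distinct $p,q\notin D$. By Lemma 4(b), $f$ agrees on $\Delta_{pq}$ with a word $w$ containing exactly the variables other than $x_q$. Let $a$ be any point. As the arity is large, there is $b\in\Delta_{pq}$ with $\operatorname{im}b=\operatorname{im}a$ that agrees with $a$ on $D$ and on the first $d$ letters of $w$. By (2) and $(*)$,
$$f(a)\mathrel{\mathcal R}f(b)=w(b)\mathrel{\mathcal R}(wx_q)(a).$$
So $u=wx_q$ is the required word. ∎

**Lemma 7.** *If $S$ contains $L_2^1$, the congruence $\rho$ is equality, and (L) holds, then (R) holds.*

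*Proof.* First note that
$$t,t'\in T\ \text{ and }\ ts\mathrel{\mathcal R}t's\text{ for all }s\in S\quad\Longrightarrow\quad t=t'.\tag{3}$$
Indeed, $t\mathrel{\mathcal R}t^2\mathrel{\mathcal R}t't$ gives $t\in t'S^1$. By symmetry $t\mathrel{\mathcal R}t'$, and so $t\mathrel\rho t'$.

Call $f:S^n\to S$ *ordered* if, for all $p<q$, it agrees on $\Delta_{pq}$ with a word $w_{pq}$ whose variables, in order of first occurrence, are $x_1,\dots,x_n$ with $x_q$ omitted. For $n>d$, an ordered operation is a full almost-word.

*Step 1. A full almost-word $f$ of large arity becomes ordered after its variables are renumbered.*

Let $\{e,g,h\}$ be a copy of $L_2^1$ with identity $e$. A product in this monoid equals its first factor different from $e$, if there is one.

For $i\ne j$, write $i\prec j$ if $f$ takes the value $g$ at the point with $a_i=g$, $a_j=h$ and all other entries $e$. For a three-element set $I$ of indices, the points of $\{e,g,h\}^n$ equal to $e$ outside $I$ lie in a common diagonal. So $f$ agrees on them with a word containing all variables. It follows that $\prec$ linearly orders $I$, and that at these points $f$ returns the $\prec$-first entry different from $e$. Thus $\prec$ is a linear order on $[n]$. Renumber the variables so that it is the usual order.

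For $p<q$, take a word containing all variables that agrees with $f$ on $\Delta_{pq}$. Replace $x_q$ by $x_p$ to obtain $w_{pq}$. Let $i<j$ both differ from $q$. Define $a$ by
$$a_i=g,\qquad a_j=h,\qquad a_l=e\ \ (l\notin\{i,j,q\}),\qquad a_q=a_p.$$
Since $p<q$, the first entry of $a$ different from $e$ is $a_i$. Hence $w_{pq}(a)=f(a)=g$, and $x_i$ first occurs in $w_{pq}$ before $x_j$ does. So $f$ is ordered.

*Step 2. Construction of the word required by (R).*

Let $f$ be ordered, of large arity $n$. For $p<q<n$, let $w'_{pq}$ be the prefix of $w_{pq}$ before the first $x_n$. Its values lie in $T$. By Lemma 3,
$$f(b,s)\mathrel{\mathcal R}w'_{pq}(b)\,s\qquad(b\in S^{n-1},\ b_p=b_q,\ s\in S).$$
The diagonals cover $S^{n-1}$. By (3), the rule $f'(b)=w'_{pq}(b)$ for $b_p=b_q$ therefore defines an operation $f':S^{n-1}\to S$. It is ordered, and
$$f(b,s)\mathrel{\mathcal R}f'(b)\,s.\tag{4}$$

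Let $u$ be the prefix of $w_{n-1,n}$ before the first $x_{n-1}$. Given $c\in S^{n-2}$, choose $p<q\le n-2$ with $c_p=c_q$. Let $w''_{pq}$ be the prefix of $w_{pq}$ before the first $x_{n-1}$. Applying Lemma 3 to $w_{n-1,n}$ and to $w_{pq}$ gives
$$u(c)\,s\mathrel{\mathcal R}f(c,s,s)\mathrel{\mathcal R}w''_{pq}(c)\,s\qquad(s\in S).$$
By (3), $u(c)=w''_{pq}(c)$. Hence
$$f'(c,s)=w'_{pq}(c,s)\mathrel{\mathcal R}w''_{pq}(c)\,s=u(c)\,s.$$

Thus $f'$ is pointwise $\mathcal R$-related to the word $ux_{n-1}$. By (L), it is also pointwise $\mathcal L$-related to a word. Lemma 4(c) shows that $f'$ is induced by a word $w'$. By (4), $f$ is pointwise $\mathcal R$-related to $w'x_n$. ∎

**Proof of Theorem A.** We use induction on $|S|$. The hypothesis passes to quotients. So, by Lemma 5, (R) holds if $\rho$ is not equality. Dually, (L) holds if $\lambda$ is not equality. If neither is equality, we are done.

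Suppose exactly one is equality, say $\rho$. Then (L) holds, and Lemma 6 or Lemma 7 gives (R).

Finally, suppose both are equality. We claim that all $\mathcal J$-classes contained in $T$ are singletons. Otherwise let $J\subseteq T$ be a minimal class with more than one element. Let $t\mathrel{\mathcal R}t'$ in $J$, and let $s\in S^1$. By Lemma 3(a),
$$ts\mathrel{\mathcal J}st\mathrel{\mathcal R}st'\mathrel{\mathcal J}t's.$$
If $ts$ and $t's$ lie in $J$, they are $\mathcal R$-related by stability. Otherwise they are equal, by the minimality of $J$. Thus $t\mathrel\rho t'$, and $t=t'$. Dually, $\mathcal L$ is equality on $J$. So $|J|=1$, a contradiction.

It follows that $S$ contains neither $L_2^1$ nor its dual. Lemma 6 and its dual give (R) and (L). ∎

## 5. Proof of Theorem B

We construct a word that has a uniquely determined inverse under every evaluation in a given finite monoid, although no single word gives this inverse over $B_2^1$.

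**Proposition 8.** *For every finite monoid $M$ there are a finite alphabet $X$ and nonempty words $u,w,v$ over $X$ with the following properties.*

(a) *For every monoid homomorphism $\phi:X^*\to M$, the elements $\phi(u),\phi(v)$ are idempotent, and there are $p,q\in X^*$ with*
$$\phi(uwvp)=\phi(u),\qquad\phi(quwv)=\phi(v).$$

(b) *There is no $p\in X^*$ for which $B_2^1$ satisfies $uwvp\approx u$.*

**Proof of Theorem B from Proposition 8.** Fix $k\ge1$ and apply the proposition to the direct power $M=(S^1)^k$. For $a\in S^X$, put $e=u(a)$, $e'=v(a)$ and $g=(uwv)(a)$. Consider the following equations in an unknown $y\in S$:
$$y=e'ye,\qquad gy=e,\qquad yg=e'.\tag{5}$$
They have at most one solution, since two solutions $y,y'$ satisfy $y=ye=ygy'=e'y'=y'$.

Any $k$ points of $S^X$ determine a homomorphism $\phi:X^*\to M$. Take $p,q$ as in (a). At each of these points $a$, the element $y=(vpu)(a)$ solves (5). Indeed, $y=e'ye$ and $gy=g\,p(a)\,e=e$. Then $y=e'y=q(a)gy=q(a)e$, so $yg=q(a)g=e'$.

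Thus (5) defines an operation $f:S^X\to S$, and $f$ is $k$-local. If a word $t$ induced $f$, then $S$, and hence $B_2^1$, would satisfy $uwvt\approx u$. This contradicts (b). Since $k$ was arbitrary, Lemma 1 shows that $S$ is not finitely related. ∎

To prove Proposition 8, we build a counter machine with an irreversible run that a given finite monoid cannot distinguish from a loop. We then encode the counters by bits, on which $B_2^1$ acts.

### 5.1. A counter machine

The machine has four counters. A *flush* is a pair $\sigma=(j,\delta)$ with $j\in[4]$, $\delta\in\{-1,0,1\}^4$ and $\delta_j=-1$. The control states are the flushes and one further state $*$. A *configuration* consists of a control state and a counter vector $s\in\mathbb N^4$.

Each flush $\sigma=(j,\delta)$ has three instructions.

| Instruction | Control | Effect on the counters |
|---|---|---|
| $\mathrm{open}_\sigma$ | $*\to\sigma$ | none |
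| $\mathrm{add}_\sigma$ | $\sigma\to\sigma$ | $s\mapsto s+\delta$, allowed if $s+\delta\in\mathbb N^4$ |
| $\mathrm{close}_\sigma$ | $\sigma\to *$ | none, allowed if $s_j=0$ |

A *transition* is a pair $(c,\tau)$, where $\tau$ is an instruction applicable in the configuration $c$. A *run* is a nonempty sequence of consecutive transitions.

An *execution* of $\sigma$ from $(*,s)$ consists of $\mathrm{open}_\sigma$, then $s_j$ applications of $\mathrm{add}_\sigma$, then $\mathrm{close}_\sigma$. It is possible exactly when $s+s_j\delta\in\mathbb N^4$, and it ends at $(*,s+s_j\delta)$. Every run from control state $*$ to control state $*$ is a concatenation of executions.

The *$h$-truncation* of a configuration or transition replaces each counter $s_l$ by $\min(s_l,h)$. A map $\theta$ from transitions to a monoid is *$h$-bounded* if it depends only on the $h$-truncation. We extend such maps multiplicatively to runs.

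**Lemma 9.** *Let $P$ be a finite monoid and $h\ge1$. There are configurations $c_0,c_1$ and runs*
$$r_{00}:c_0\to c_0,\qquad r_{01}:c_0\to c_1,\qquad r_{11}:c_1\to c_1$$
*such that $c_0$ is not reachable from $c_1$, but $\theta(r_{00})=\theta(r_{01})=\theta(r_{11})$ for every $h$-bounded map $\theta$ into $P$.*

*Proof.* Take the exponent $\omega$ for $P$, and let $m\ge\omega+2h$ be a multiple of $\omega$. Let $\theta$ be $h$-bounded.

Consider an execution of $(j,\delta)$ from $s$ to $s'$, where $s\in m\mathbb N^4$ and $s_j>0$. Then $s'\in m\mathbb N^4$. After $i$ additions, the truncated value of counter $l$ is
$$\begin{cases}0&\text{if }s_l=s'_l=0,\\ h&\text{if }s_l,s'_l>0,\\ \min(i,h)&\text{if }s_l=0<s'_l,\\ \min(s_j-i,h)&\text{if }s_l>0=s'_l.\end{cases}$$
So the value of the execution under $\theta$ is $\xi\eta^{s_j-2h}\zeta$, where $\xi,\eta,\zeta$ depend only on the flush and the supports of $s,s'$. Moreover $\eta^{s_j-2h}=\eta^{m-2h}$. Hence *the value of such an execution depends only on the flush and these two supports.*

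Define three routines, each consisting of two executions.

| Routine | First flush | Second flush | Result from $(x,y,z,0)$ |
|---|---|---|---|
| $\mathsf{Plus}$ | $(1,(-1,0,1,1))$ | $(4,(1,0,0,-1))$ | $(x,y,z+x,0)$ |
| $\mathsf{Minus}$ | $(2,(0,-1,-1,1))$ | $(4,(0,1,0,-1))$ | $(x,y,z-y,0)$ |
| $\mathsf{Move}$ | $(1,(-1,0,0,0))$ | $(3,(1,0,-1,0))$ | $(z,y,0,0)$ |

Let $x,y$ be positive multiples of $m$, let $t\ge1$, and suppose that $x'=(tm+1)x-my$ is positive. Performing, from left to right,
$$\mathsf{Plus}^{\,tm+1}\ \mathsf{Minus}^{\,m}\ \mathsf{Move}$$
gives a run from $(*,(x,y,0,0))$ to $(*,(x',y,0,0))$.

The third counter is positive from the end of the first execution to the start of the last. By the preceding observation, the value of this run is
$$\alpha_0\alpha^{tm}\beta^m\gamma=\alpha_0\alpha^\omega\beta^m\gamma,$$
where $\alpha_0,\alpha,\beta,\gamma$ do not depend on $x,y,t$. Here $\alpha_0$ is the value of the first $\mathsf{Plus}$, and $\alpha$ is the value of each later one. So all these runs have the same value.

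Take $y=m(m+1)$, and put
$$c_0=(*,(m,y,0,0)),\qquad c_1=(*,(y,y,0,0)).$$
The choices $(x,t)=(m,m+1)$, $(m,m+2)$ and $(y,1)$ give $x'=m$, $y$ and $y$, respectively. These are the runs $r_{00},r_{01},r_{11}$.

Finally, every execution preserves the property that all counters are divisible by $y$. So $c_0$ is not reachable from $c_1$. ∎

### 5.2. Encoding the counters

For $n\ge1$ we define a finite labelled digraph $\Gamma_n$. Its vertices are the tuples $(\kappa,A_1,\dots,A_4)$, where $\kappa$ is a control state and $A_j\subseteq\{0,1,\dots,n\}$. Such a vertex *lies over* the configuration $(\kappa,(|A_1|,\dots,|A_4|))$.

The alphabet $X_n$ consists of the instructions and the letters $x_{ji}^+,x_{ji}^-$ for $j\in[4]$ and $i\in[n]$. The edges are given by the following partial actions.

- The letter $x_{ji}^+$ replaces $0$ by $i$ in $A_j$, provided $0\in A_j$ and $i\notin A_j$. The letter $x_{ji}^-$ is its inverse.
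- Every instruction tests and changes the control state as in the machine.
- The instruction $\mathrm{add}_{(j,\delta)}$ also inserts $0$ into $A_l$ when $\delta_l=1$ and removes it when $\delta_l=-1$. It requires $0$ to be absent in the first case and present in the second.
- The instruction $\mathrm{close}_{(j,\delta)}$ also requires $A_j=\varnothing$.

Paths may repeat vertices and edges. A *shuffle* is a possibly empty path using only letters $x_{ji}^{\pm}$. We need three facts.

**(G1)** Shuffles preserve the underlying configuration, and instruction edges lie over transitions. Every transition between configurations with counters at most $n$ has an edge over it. This is immediate from the definition.

**(G2)** There is a shuffle from any vertex to any other vertex over the same configuration. Indeed, the transpositions $(0\ i)$ generate the symmetric group, and each either fixes $A_j$ or acts on it as one of $x_{ji}^\pm$.

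**(G3)** If $B_2^1$ satisfies $t\approx t'$, then the words $t,t'$ induce the same partial map on vertices.

For (G3), represent $B_2^1$ by partial maps of $\{0,1\}$: the identity, the empty map, and the four maps with one-point domain. Encode a vertex by one indicator bit for each control state and one for each condition $i\in A_j$. Each letter acts on each bit by an element of $B_2^1$, and it is applicable exactly when it is defined on every bit. The same then holds for words, which proves (G3).

### 5.3. Values of paths in a finite monoid

Fix a finite monoid $M$. Given $n$ and $\phi:X_n^*\to M$, the *value* of a path is the image of its label.

For counter $j$, give $i\in[n]$ the *colour* $(\phi(x_{ji}^+),\phi(x_{ji}^-))\in M\times M$. Choose a largest colour class $K_j\subseteq[n]$. Call a vertex *parked* if $A_j\subseteq K_j$ for all $j$. Call a configuration *small* if all its counters are at most $n/|M|^2$. A transition or run is small if all configurations it visits are small.

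There is a parked vertex over every small configuration. Colour-preserving permutations of $[n]$, applied independently to the four counters, act on $\Gamma_n$. They preserve underlying configurations, instruction labels and values of paths. The parked vertices over a small configuration form one orbit. So a path with parked endpoints can be moved to start at any prescribed parked vertex over its initial configuration. We use this whenever we concatenate such paths.

For a small configuration $c$, let $\Lambda(c)$ be the set of values of shuffles over $c$ with parked endpoints. It is a submonoid of $M$. For a small transition $(c,\tau)$, let $V(c,\tau)$ be the set of values of paths with parked endpoints that start over $c$ and have the form
$$(\text{shuffle})\ \tau\ (\text{shuffle}).$$

**Lemma 10.** *There is $h\geq1$, depending only on $M$, with the following property. For each fixed $n$ and $\phi$, the sets $\Lambda(c)$ and $V(c,\tau)$ depend only on the $h$-truncation of the small configuration or transition.*

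*Proof.* Let $k_{j\mu}$ be the number of indices of colour $\mu$ for counter $j$, and let $\mu_j$ be the colour of $K_j$. The orbit of a vertex is described by its control state, the four bits recording whether $0\in A_j$, and the numbers $t_{j\mu}$ of elements of $A_j\setminus\{0\}$ of colour $\mu$. The constraints on these numbers are $0\le t_{j\mu}\le k_{j\mu}$.

In the graph of orbits, a shuffle edge transfers one unit between the $j$-th bit and some $t_{j\mu}$. Its value is the appropriate component of $\mu$. Every path in this graph comes from a path in $\Gamma_n$ with the same value.

Over small configurations, the bounds $t_{j\mu_j}\le k_{j\mu_j}$ hold automatically. We may therefore discard these four bounds when computing $\Lambda$ and $V$. The resulting infinite graph is determined by:

- the values of the instructions and the colours $\mu_1,\dots,\mu_4$;
- the vector $\mathbf k=(k_{j\mu})_{j\in[4],\,\mu\ne\mu_j}$.

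There are finitely many possibilities for the first item, independently of $n$. Fix one of them. The same description then defines a graph $Q(\mathbf k)$ for every vector $\mathbf k$ of nonnegative integers. It has exactly one parked vertex over each configuration, namely the one with $t_{j\mu_j}=s_j$ for all $j$.

Fix also an instruction $\tau$ and an element $z\in M$. Let $U$ be the set of pairs $(s,\mathbf k)$ for which $Q(\mathbf k)$ has a path of the form $(\text{shuffle})\,\tau\,(\text{shuffle})$ with value $z$, parked endpoints and initial counter vector $s$. If $\tau$ tests counter $j$ for zero, we set $s_j=0$ and omit that coordinate.

The set $U$ is upward closed in the coordinatewise order. Increasing $\mathbf k$ only relaxes constraints. To increase $s_l$ by one, add one to $t_{l\mu_l}$ along the whole path. By Dickson's lemma, $U$ has finitely many minimal elements. The same argument applies to shuffles of value $z$ in a fixed control state.

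Choose $h$ at least as large as every coordinate of every minimal element of these finitely many sets. Replacing $s$ by its $h$-truncation does not affect membership in any of them. ∎

Let $I(c)$ be the minimal ideal of $\Lambda(c)$. Let $\mathcal P(M)$ be the monoid of subsets of $M$ under setwise multiplication. For a small transition $(c,\tau)$ ending at $c'$, put
$$\theta_\phi(c,\tau)=I(c)\,V(c,\tau)\,I(c')\in\mathcal P(M).$$
The $(h+1)$-truncation of $(c,\tau)$ determines the $h$-truncation of $c'$. So, by Lemma 10, $\theta_\phi$ extends to an $(h+1)$-bounded map on all transitions.

Let $\ell$ be $|M|$ times the number of vertices of $\Gamma_n$. Call a shuffle over $c$ *rich* if it contains, as a subpath, every shuffle over $c$ of length at most $\ell$. By (G2), any two vertices over $c$ are joined by a rich shuffle. Richness does not depend on $\phi$, and it is invariant under the permutations above.

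A *lift* of a run $b_0\xrightarrow{\tau_1}b_1\to\cdots\xrightarrow{\tau_k}b_k$ is a path
$$D_0\,\tau_1\,D_1\cdots\tau_k\,D_k,$$
where each $D_i$ is a rich shuffle over $b_i$. By (G1), a small run has a lift between any prescribed vertices over its endpoints. Concatenating lifts, or attaching a shuffle at either end of a lift, gives a lift.

**Lemma 11.** *For a small run $r$, the set of values of the lifts of $r$ with parked endpoints is $\theta_\phi(r)$.*

*Proof.* Any shuffle can be shortened to length at most $\ell$ without changing its endpoints or value. To do so, repeatedly delete a segment between two positions with the same vertex and the same prefix value. Hence every rich shuffle over a small configuration $c$ has a subpath with parked endpoints and value in $I(c)$.

The values of the rich shuffles over $c$ with parked endpoints therefore lie in $I(c)$. They also form a nonempty ideal of $\Lambda(c)$. So they are exactly the elements of $I(c)$.

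Since $I(c)I(c)=I(c)$, we have
$$\theta_\phi(r)=I(b_0)V(b_0,\tau_1)I(b_1)\cdots V(b_{k-1},\tau_k)I(b_k).$$
By concatenation, every element of this product is the value of a lift with parked endpoints.

Conversely, take such a lift. In each $D_i$ choose a subpath with parked endpoints and value in $I(b_i)$. The pieces between consecutive chosen subpaths have values in the sets $V(b_{i-1},\tau_i)$. The two outer pieces have values in $\Lambda(b_0)$ and $\Lambda(b_k)$, which are absorbed by the adjacent ideals. ∎

### 5.4. Proof of Proposition 8

Given $M$, take $h$ from Lemma 10. Apply Lemma 9 to $\mathcal P(M)$ and $h+1$ to obtain $c_0,c_1$ and $r_{00},r_{01},r_{11}$. Choose $n$ so large that these three runs are small, and put $X=X_n$. Fix vertices $o_0,o_1$ over $c_0,c_1$. We use the same symbol for a path and its label.

For each $\phi:X^*\to M$, the three runs have a common value $Z_\phi\subseteq M$ under $\theta_\phi$. This set is nonempty by Lemma 11. Consider the subsemigroup
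$$N_\phi=Z_\phi\cup Z_\phi^2\cup\cdots$$
of $M$. Call a run *admissible* if it is a nonempty concatenation of copies of the three runs. Lemma 11 gives two facts.

- Every lift of an admissible run with $\phi$-parked endpoints has its value in $N_\phi$.
- Every element of $N_\phi$ is the value of such a lift of a power of $r_{00}$, and also of such a lift of a power of $r_{11}$.

Choose lifts $u_\phi$ and $v_\phi$ of powers of $r_{00}$ and $r_{11}$, respectively, with $\phi$-parked endpoints and with values in the minimal ideal of $N_\phi$.

There are finitely many homomorphisms $\phi$. Join all the paths $u_\phi$ by shuffles into a closed path at $o_0$. Let $u$ be its $\omega$-th power, with $\omega$ taken for $M$. Construct a closed path $v$ at $o_1$ from the paths $v_\phi$ in the same way. Let $w$ be a lift of $r_{01}$ from $o_0$ to $o_1$.

**(a)** Fix $\phi$. By construction, $\phi(u)$ and $\phi(v)$ are idempotent.

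Write $u=u'u_\phi u''$, and let $\beta$ be a shuffle from $o_1$ to a parked vertex. The path $u''wv\beta$ is a lift of an admissible run with parked endpoints, so its value $t$ lies in $N_\phi$. Since $\phi(u_\phi)$ lies in the minimal ideal of $N_\phi$, stability gives a word $z$ with $\phi(u_\phi)\,t\,\phi(z)=\phi(u_\phi)$. Hence
$$\phi(uwv\cdot\beta zu'')=\phi(u')\,\phi(u_\phi)\,t\,\phi(z)\,\phi(u'')=\phi(u).$$

Similarly, write $v=v'v_\phi v''$, and let $\alpha$ be a shuffle from a parked vertex to $o_0$. The value $t'$ of $\alpha uwv'$ lies in $N_\phi$. So there is a word $z'$ with $\phi(z')\,t'\,\phi(v_\phi)=\phi(v_\phi)$. Hence
$$\phi(v'z'\alpha\cdot uwv)=\phi(v).$$

**(b)** Suppose $B_2^1$ satisfies $uwvp\approx u$. The word $u$ takes $o_0$ to $o_0$, and $uwv$ takes $o_0$ to $o_1$. By (G3), $p$ takes $o_1$ to $o_0$. By (G1), $c_0$ is then reachable from $c_1$, contradicting Lemma 9. ∎

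This completes the proof of Theorem B.

## 6. Regular monoids

**Proof of Corollary C.** We use a standard construction. Suppose a finite monoid $S$ has a regular element $a$ lying in no subgroup. Then $a^2<_{\mathcal J}a$. Let $b$ be an inverse of $a$, so that $b\mathrel{\mathcal J}a$.

In $S\times S$, put $x=(a,b)$ and $y=(b,a)$. Then $xyx=x$ and $yxy=y$. Let $N$ be the submonoid generated by $x,y$, and let $I$ be the ideal of $N$ generated by $x^2,y^2$. Every element of $I$ has a coordinate strictly $\mathcal J$-below $a$, so $x\notin I$.

Thus $N/I$ is a quotient of
$$B_2^1=\langle x,y\mid xyx=x,\ yxy=y,\ x^2=y^2=0\rangle$$
in which $x\ne0$. Every congruence on $B_2^1$ other than equality identifies $x$ with $0$. (In the representation by $2\times2$ matrices, multiply two identified elements on both sides by suitable matrix units.) So $N/I\cong B_2^1$, and $S$ is not finitely related by Theorem B.

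This proves the first assertion. The second follows from it and Theorem A. ∎

For example, a finite inverse monoid is finitely related exactly when it is a Clifford monoid. The full transformation monoid on $n$ points is finitely related exactly when $n\le2$. The multiplicative monoid of $n\times n$ matrices over a finite field is finitely related exactly when $n=1$.

## References

1. E. Aichinger, P. Mayr, R. McKenzie, *On the number of finite algebraic structures*, J. Eur. Math. Soc. 16 (2014), 1673–1686.
2. B. A. Davey, M. Jackson, J. G. Pitkethly, Cs. Szabó, *Finite degree: algebras in general and semigroups in particular*, Semigroup Forum 83 (2011), 89–122.
3. I. Dolinka, *Finite regular bands are finitely related*, Bull. Aust. Math. Soc. 87 (2013).
4. I. Dolinka, *Finite bands are finitely related*, arXiv:1509.04509.
5. D. Glasson, *Finitely and non-finitely related words*, arXiv:2404.10203.
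6. G. Higman, *Ordering by divisibility in abstract algebras*, Proc. London Math. Soc. (3) 2 (1952), 326–336.
7. P. Mayr, *On finitely related semigroups*, Semigroup Forum 86 (2013), 613–633.
8. L. Polák, *On varieties of completely regular semigroups I*, Semigroup Forum 32 (1985), 97–123.
9. O. B. Sapir, *Non-finitely related and finitely related monoids*, arXiv:2502.02157.
10. M. Steindl, *On semigroups with PSPACE-complete subpower membership problem*, J. Aust. Math. Soc. 106 (2019).
11. M. Steindl, *Not all nilpotent monoids are finitely related*, preprint, 2022.
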